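\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\lab}{\mathbin{:}}

\begin{document}

\title[Full Identifiability Beyond Level One]{Phylogenetic Networks of Unbounded Level Identifiable at Every Parameter Value}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Likelihood methods infer a phylogenetic network from the distribution of site patterns at its leaves, and so they presuppose that this distribution determines the network. Most theorems of this kind are generic: they leave out an exceptional set of parameter values. Identifiability at every parameter value, or `full identifiability', has so far been established only for level-$1$ networks. Here we ask how far it extends. We show that it holds, under the Jukes--Cantor model and the time-homogeneous Kimura models, for a class of networks of unbounded level that we call `separated'. The class contains every triangle-free level-$1$ network and every normal network with an outgroup. Uniqueness holds amongst all strongly tree-child networks, and we determine exactly which numerical parameters can be recovered. The proof shows that a weighted version of the ancestral profile of a leaf can be read from the distribution. We also show that separation cannot be dropped: two triangle-free strongly tree-child level-$2$ networks on four leaves share a Jukes--Cantor distribution. Thus full identifiability fails for the class of level-$2$ networks whose generic identifiability was proved in 2025.
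\end{abstract}

\maketitle

\section{Introduction}

The history of a group of species is not always a tree. Hybridisation, introgression, and lateral gene transfer bring separate lineages back together, and phylogenetic networks are the usual way of recording such events. In a standard model for DNA sequences on a network, each site chooses one of the two parents of every reticulation and then evolves by a Markov process on the resulting tree. An alignment is thus a sample from a distribution of `site patterns' on the leaves. No method of inference can be consistent unless this distribution determines the network.

For trees, the fact that it does is classical. For networks the question is still largely open (see~\cite{sol26} for a survey). The position of the root cannot be recovered, so one works with semi-directed networks. Stacked reticulations~\cite{sul25} and triangles~\cite{cur26} cause further ambiguities. Positive results come in two strengths:
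\begin{enumerate}[(i)]
\item {\em generic identifiability}, in which a set of parameter values of measure zero is excluded; and
\item {\em full identifiability}, in which nothing is excluded.
\end{enumerate}
The difference matters in practice. Parameter values that obey a molecular clock form a set of measure zero, as do those in which a hybrid inherits equally from its parents. A theorem of type (i) says nothing about either.

Most work has been of type (i). Gross and Long~\cite{gro18} and Gross et al.~\cite{gro21} treated triangle-free level-$1$ networks. Englander et al.~\cite{eng25} reached triangle-free strongly tree-child level-$2$ networks under the Jukes--Cantor model. The strongest result of type (ii) that we know is due to Brits et al.~\cite{bri26}, who proved that level-$1$ networks are fully identifiable under the Jukes--Cantor and Kimura models, up to the placement of the reticulation in each triangle. This leaves two questions. Can the level-$2$ theorem be made to hold at every parameter value? And is any substantial class of networks of unbounded level fully identifiable?

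We answer the first question negatively and the second positively. Informally, a strongly tree-child network is `separated' if an ordinary speciation event always lies between the two parents of a reticulation. We show that the distribution produced by a separated network, with any parameters, is produced by no other strongly tree-child network. Separated networks can have any level, and need be neither galled nor planar. On the other hand, a level-$2$ network with a single non-separated reticulation can have the same distribution as a different network.

Our approach comes from a combinatorial idea of Erd\H{o}s, Semple, and Steel~\cite{erd19}. They describe a leaf by its `ancestral profile', the number of paths reaching it from each ancestor, and they take a network apart one cherry or reticulated cherry at a time, mirroring each step by a subtraction on the profiles. (Their uniqueness theorem needs the network to be stack-free~\cite{bai21}; we use the idea and not the theorem.) We replace the number of paths by their total weight under the substitution model. These weighted profiles are not observed, and the main work is to show that they can be read from the distribution. For this we remove one leaf at a time, from a cherry or from below a reticulation, and subtract whatever the smaller network already explains. Positivity of the weights then takes the place of genericity.

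Section~\ref{mainsec} gives the definitions, states the main result (Theorem~\ref{main}), and presents the counterexample (Theorem~\ref{counter}). Section~\ref{prelimsec} introduces weighted profiles and proves two further lemmas. In Section~\ref{edgesec} we show that the distribution distinguishes the edges at which a lineage can join a separated network. We prove Theorem~\ref{main} in Section~\ref{proofsec}, and Section~\ref{last} lists what remains open.

\section{Main Result}
\label{mainsec}

Let $X$ be a finite set with at least two elements.

\noindent {\bf Networks.} We work with the binary semi-directed networks that are usually called strongly tree-child~\cite{all25, eng25}, and we refer to them simply as networks. It is convenient to define them directly. A {\em network on $X$} is a graph with undirected {\em edges} and directed {\em arcs} such that:
\begin{enumerate}[(i)]
\item every vertex is a {\em leaf} (incident with one edge), a {\em branch vertex} (three edges), a {\em donor} (two edges and one outgoing arc), or a {\em reticulation} (one edge and two incoming arcs), and the set of leaves is $X$; and
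\item the edges form a forest whose trees, the {\em components}, can be numbered $C_0, C_1, \ldots, C_k$ so that every arc leads from a component to a later one, $C_0$ contains no reticulation, and every other component contains exactly one.
\end{enumerate}
The {\em parents} of a reticulation are the tails of its two arcs. We call $C_0$ the {\em root component}. It has at least two leaves, and every other component has at least one. The {\em level} of a network is the largest number of reticulations in a biconnected subgraph. Isomorphisms are required to preserve edges, arcs, and the elements of $X$.

To {\em root} a network at a leaf $o$ of $C_0$, direct the edges of $C_0$ away from $o$ and those of every other component away from its reticulation. The words `ancestor', `descendant', and `below' refer to such a rooting. Attaching an outgroup $o$ to the root of a rooted binary tree-child network~\cite{car09} gives a network rooted at $o$, and every rooted network with at least three leaves arises in this way.

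\noindent {\bf Separated networks.} A network is {\em separated} if, whenever the two parents of a reticulation lie in the same component, the path joining them in that component contains a branch vertex. For galled networks, this is the condition defining the class $\mathfrak{C}_4$ of Allman et al.~\cite{all25}, who studied it under coalescent models.

A separated network has no triangles, and every triangle-free level-$1$ network is separated. If a reticulation violates the condition, then, in every rooting, one of its parents is an ancestor of the other. Rooted {\em normal} networks~\cite{wil10} are the tree-child networks in which this never happens, so a normal network with an outgroup attached is separated.

\noindent {\bf The substitution model.} Identify the four nucleotides with the group $G={\mathbb Z}_2\times {\mathbb Z}_2$. When a non-zero $g\in G$ has been named, $g'$ and $g''$ denote the other two non-zero elements. The {\em parameters} of a network $\cN$ are:
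\begin{enumerate}[(i)]
\item a length $\ell(e)>0$ for every edge and arc $e$;
\item an inheritance probability $\gamma(e)>0$ for every arc $e$, summing to one at each reticulation; and
\item a rate $a_g>0$ for every non-zero $g\in G$.
\end{enumerate}
A {\em switching} of $\cN$ is a spanning tree consisting of all the edges and one arc into each reticulation. A site chooses a switching at random, making the choices at different reticulations independently according to $\gamma$. It receives a uniformly random state at the root and then evolves along the switching, with $g$ being added to the current state at rate $a_g$. This is the time-homogeneous Kimura $3$-parameter model. It is the Kimura $2$-parameter model if two of the rates are equal, and the Jukes--Cantor model if all three are equal. By the {\em distribution} of $\cN$ we mean the joint distribution of the states at the leaves.

Put $\lambda_0=0$ and $\lambda_g=2(a_{g'}+a_{g''})$ for $g\neq 0$. As the rates are positive,
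\begin{align}
|\lambda_{g'}-\lambda_{g''}|<\lambda_g.
\label{triangle}
\end{align}
For $f\in G$, the {\em weight} $\omega_f(e)$ is $\exp(-\lambda_f\ell(e))$ if $e$ is an edge, and $\gamma(e)\exp(-\lambda_f\ell(e))$ if $e$ is an arc. A {\em labelling} is a map $\eta: X\rightarrow G$. Suppose that its values sum to zero. The {\em flow} $\eta_T(e)$ on an edge or arc $e$ of a switching $T$ is the sum of the labels on either side of $e$ in $T$. By the discrete Fourier transform~\cite{eva93, gro18}, knowing the distribution is equivalent to knowing the numbers
\begin{align}
q(\eta)=\sum_{T}\,\prod_{e\in T}\omega_{\eta_T(e)}(e),
\label{fourier}
\end{align}
where $T$ runs over all switchings and $\eta$ over all labellings with sum zero. In particular, the distribution does not depend on the rooting.

\noindent {\bf Main result.} Let $e$ be an arc, and let $\bar{e}$ be the edge incident with its head. The {\em effective weights} of $e$ are the three products $\omega_f(e)\omega_f(\bar{e})$ with $f\neq 0$.

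\begin{theorem}
Let $\cN$ be a separated network on $X$, and let $\cN'$ be any network on $X$. Suppose that, for some choices of their parameters, $\cN$ and $\cN'$ have the same distribution. Then $\cN$ is isomorphic to $\cN'$. Furthermore, their rates are proportional and, once time is scaled so that the rates are equal, the isomorphism preserves
\begin{enumerate}[{\rm (i)}]
\item the length of every edge that is not incident with a reticulation, and
\item the effective weights of every arc.
\end{enumerate}
\label{main}
\end{theorem}

Note that $\cN'$ is not assumed to be separated or triangle-free, or to have the same number of reticulations as $\cN$. Since an outgroup fixes the rooting, we obtain the following.

\begin{corollary}
Suppose that a rooted binary normal network and a rooted binary tree-child network, each with the same outgroup attached to its root, have the same distribution for some choices of parameters. Then they are isomorphic as rooted networks.
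\end{corollary}

The next theorem shows that `separated' cannot be weakened to `triangle-free'. It also shows that the word `generic' cannot be removed from the level-$2$ theorem of~\cite{eng25}.

\begin{theorem}
There are two non-isomorphic triangle-free level-$2$ networks on four leaves that, for suitable Jukes--Cantor parameters, have the same distribution.
\label{counter}
\end{theorem}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.95, >=stealth, dot/.style={circle, fill, inner sep=1.4pt}]
\node (l1) at (-1.2,3) {$1$};
\node (l2) at (7.2,3) {$2$};
\node (l3) at (3.85,1.45) {$3$};
\node (l4) at (2,2.15) {$4$};
\node[dot, label=above:$u$] (u) at (0,3) {};
\node[dot, label=above:$w$] (w) at (3,3) {};
\node[dot, label=above:$v$] (v) at (6,3) {};
\node[dot, label=below:$r$] (r) at (3,0) {};
\node[dot, label=left:$p$] (p) at (3,1.2) {};
\node[dot, label=right:$r'$] (s) at (3,2.15) {};
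\draw (l1)--(u)--(w)--(v)--(l2);
\draw (r)--(p)--(l3);
\draw (s)--(l4);
\draw[->, dashed] (u)--(r);
\draw[->, dashed] (v)--(r);
\draw[->, dashed] (p)--(s);
\draw[->, dashed] (w)--(s);
\end{tikzpicture}
\caption{A triangle-free level-$2$ network that is not separated. The arcs are dashed.}
\label{example}
\end{figure}

\begin{proof}
Let $\cN$ be the network in Fig.~\ref{example}. It has the path $1, u, w, v, 2$, the edges $rp$, $p3$, and $r'4$, and the arcs $(u, r)$, $(v, r)$, $(p, r')$, and $(w, r')$. Let $\cN'$ be obtained from $\cN$ by applying the permutation $(1\,3)(2\,4)$ to the leaves. The leaf adjacent to a reticulation is $4$ in $\cN$ and $2$ in $\cN'$, so the networks are not isomorphic. It suffices to find parameters for which the distribution of $\cN$ is invariant under this permutation.

Under the Jukes--Cantor model, $\omega_f(e)$ is the same for all $f\neq 0$, and $q$ is unchanged when the non-zero elements of $G$ are permuted. For a set $I$ of two or three leaves, let $q_I$ be the value of $q$ on the labellings that are non-zero exactly on $I$. Four non-zero labels with sum zero are equal in pairs, and our permutation preserves each way of pairing the leaves. So we need only arrange that
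\begin{align}
q_{12}=q_{34},\qquad q_{14}=q_{23},\qquad q_{123}=q_{134},\qquad q_{124}=q_{234}.
\label{symmetry}
\end{align}

Let $t\approx 2.558$ be the positive root of $144t^2-368t-1$, and put
$$R=t+\tfrac{2}{3},\quad \beta=\tfrac{5}{6}(t-1),\quad b_3=b_4=\tfrac{1}{20},\quad b_1=\tfrac{25}{8}b_3,\quad b_2=\tfrac{25}{18}tb_4.$$
Give the edges $1u$, $uw$, $wv$, $v2$, and $p3$ the weights $\frac{4}{3}b_1$, $\frac{3}{4}$, $\frac{1}{3}$, $3b_2$, and $Rb_3$, respectively. These all lie in $(0, 1)$. Give both arcs into $r$ the effective weight $1/(2R)$, and give $(p, r')$ and $(w, r')$ the effective weights $Rb_4$ and $\beta b_4$. Each of these is less than $\frac{1}{2}$, so they can be realised with positive lengths and all inheritance probabilities equal to $\frac{1}{2}$. Writing $\hat{q}_I=q_I/\prod_{i\in I}b_i$, we find from (\ref{fourier}) that
\begin{align*}
\hat{q}_{12}&=1, & \hat{q}_{34}&=R^2+\tfrac{13}{24}\beta=\tfrac{625}{144}t, \\
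\hat{q}_{14}&=\tfrac{5}{6}+\beta=\tfrac{5}{6}t, & \hat{q}_{23}&=\tfrac{15}{8}, \\
\hat{q}_{123}&=1, & \hat{q}_{134}&=\tfrac{5}{6}R+\tfrac{2}{3}\beta=\tfrac{25}{18}t, \\
\hat{q}_{124}&=1+\beta=\tfrac{1}{6}(1+5t), & \hat{q}_{234}&=\tfrac{15}{8}R+\tfrac{7}{8}\beta=\tfrac{25}{48}(1+5t),
\end{align*}
where the equation for $t$ is used only in $\hat{q}_{34}$. Substituting $b_1/b_3=\frac{25}{8}$ and $b_2/b_4=\frac{25}{18}t$ gives (\ref{symmetry}).
\end{proof}

Two remarks on the numerical part of Theorem~\ref{main} close this section. First, nothing more can be recovered. If the flow on the edge at a reticulation is zero, then the choice made there affects no flow, and the two weights $\omega_0$ sum to one. Hence (\ref{fourier}) depends only on the rates and the quantities in (i) and (ii). Second, unless all three rates are equal, the effective weights of $e$ determine both $\gamma(e)$ and $\ell(e)+\ell(\bar{e})$. That only this sum of lengths is visible was observed by Pardi and Scornavacca~\cite{par15}.

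\section{Preliminary Lemmas}
\label{prelimsec}

We begin by allowing labels in places other than the leaves. Let $\cN$ be a network rooted at $o$. Regard each edge $e$ as a segment of length $\ell(e)$, and call the points of these segments the {\em points} of $\cN$. Given points $s_1, \ldots, s_j$ and $f_1, \ldots, f_j\in G$, let
$$\langle s_1\lab f_1, \ldots, s_j\lab f_j\rangle$$
be the function obtained from (\ref{fourier}) by subdividing the edges at these points and counting $f_i$ as a label at $s_i$. It is defined on the labellings with sum $f_1+\cdots+f_j$, and its values are positive. For a point $s$ of an edge $e$ and a function $m: G\rightarrow {\mathbb R}$, we obtain $\langle s\lab f; m\rangle$ from $\langle s\lab f\rangle$ by multiplying the term of each switching by $m(\varphi)$, where $\varphi$ is the sum of the labels of the leaves below $e$ in that switching.

For $g\neq 0$ and real $t$, define $D^g_t: G\rightarrow {\mathbb R}$ by
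$$D^g_t(\varphi)=\exp\big(-t(\lambda_{\varphi+g}-\lambda_{\varphi})\big).$$
This is the factor that arises when the flow on a segment of length $t$ changes from $\varphi$ to $\varphi+g$. So, if $s$ and $p$ are points of the same edge and $s$ lies at signed distance $t$ below $p$, then
\begin{align}
\langle s\lab g; m\rangle=\langle p\lab g; mD^g_t\rangle.
\label{slide}
\end{align}
For $m: G\rightarrow {\mathbb R}$, put $\Lambda_g[m]=m(0)+m(g)-m(g')-m(g'')$. By (\ref{triangle}),
\begin{align}
\Lambda_g[D^g_t]=2\cosh(\lambda_gt)-2\cosh\big((\lambda_{g'}-\lambda_{g''})t\big)>0 \quad \mbox{for all $t\neq 0$,}
\label{positive}
\end{align}
while $\Lambda_g$ vanishes on constant functions.

Now let $S$ be a set of at least two leaves with $o\in S$, and let $A(S)$ be the union of the directed paths from $o$ to the leaves in $S$. We say $S$ is {\em admissible} if every donor whose arc lies in $A(S)$ also has both of its edges in $A(S)$. In this case, suppressing the vertices of degree two in $A(S)$, and adding lengths, gives a network $\cN|S$. On labellings that vanish outside $S$, the functions above can be computed in $\cN|S$. Sets of leaves of $C_0$ are admissible. So are the {\em closed} sets, by which we mean the leaf sets of those unions of components that include $C_0$ and include both parents of each of their reticulations.

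Let $S$ be admissible, let $x$ be a point outside $A(S)$, and let $g\neq 0$. The {\em weighted ancestral profile}, or simply {\em profile}, of $x$ on $\cN|S$ is the function
$$\mu^g_x(s)=\sum_P\prod_{e\in P}\omega_g(e) \qquad (s\in A(S)),$$
where $P$ runs over the directed paths from $s$ to $x$ that meet $A(S)$ only in $s$. Its support does not depend on $g$.

\begin{lemma}
The support of $\mu^g_x$ is non-empty and consists of vertices of $\cN$ that are interior points of edges of $\cN|S$. On labellings that vanish outside $S$,
$$\langle x\lab g, \ldots\rangle=\sum_s\mu^g_x(s)\langle s\lab g, \ldots\rangle,$$
where the dots stand for any further labelled points of $\cN|S$.
\label{profile}
\end{lemma}

\begin{proof}
In a switching, trace $x$ back until it first meets $A(S)$, at $s$ say. Then $s$ has one child in $A(S)$ and one outside, so it is suppressed in $\cN|S$. The path from $s$ to $x$ carries the flow $g$, and all other flows outside $A(S)$ are zero. This path depends only on choices at reticulations outside $A(S)$, and the flows inside $A(S)$ are those obtained by putting the label $g$ at $s$. Summing over the choices outside $A(S)$ gives the formula.
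\end{proof}

We will use Jensen's inequality in the following form. If $L$ is a random variable with finitely many values and $0<a\le b$, then
\begin{align}
\EE\, e^{-bL}\ge \big(\EE\, e^{-aL}\big)^{b/a},
\label{jensen}
\end{align}
and, when $a<b$, equality holds only if $L$ is constant. For leaves $x$ and $y$, let $q_{xy}(f)$ be the value of $q$ on the labelling with $f$ at $x$ and $y$, and zero elsewhere. Thus $q_{xy}(f)=\EE\exp(-\lambda_fd(x, y))$, where $d$ is distance in a random switching.

\begin{lemma}
If two networks have the same distribution, then their rates are proportional.
\label{rates}
\end{lemma}

\begin{proof}
Denote the two sets of values of $\lambda$ by $\lambda_f$ and $\lambda'_f$. As $d(x, y)>0$, both are ordered oppositely to the numbers $q_{xy}(f)$. Let $f$ and $h$ be non-zero with $\lambda_f\le \lambda_h$, so that $\lambda'_f\le \lambda'_h$. Choose $x$ and $y$ in the root component of the first network. Then $\log q_{xy}(h)/\log q_{xy}(f)=\lambda_h/\lambda_f$. By (\ref{jensen}) in the second network, this ratio is at most $\lambda'_h/\lambda'_f$. By symmetry, $\lambda_h/\lambda_f=\lambda'_h/\lambda'_f$. The rates are linear functions of the $\lambda_f$, and the lemma follows.
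\end{proof}

A {\em centre} of three leaves is a vertex that is their median in every switching. The inequality in the next proof is the trinet inequality, due to Englander et al.~\cite{eng25} for levels one and two and to Brits et al.~\cite{bri26} in general. We include a proof because we need a particular description of the case of equality.

\begin{lemma}
Let $\cN$ be a network rooted at $o$, and let $x_1$, $x_2$, and $x_3$ be distinct leaves other than $o$.
\begin{enumerate}[{\rm (i)}]
\item If they have a centre $c$, then exactly two of them are descendants of $c$, and these two are below $c$ in every switching. Moreover, the three paths joining $c$ to $x_1$, $x_2$, and $x_3$ in a random switching are independent.
\item If their joint distribution is that of a three-leaf tree with the same rates as $\cN$, then they have a centre.
\end{enumerate}
\label{centre}
\end{lemma}

\begin{proof}
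Only the ancestors of the three leaves matter. We prove the lemma for every acyclic digraph $H$ of maximum degree three that has one source (of out-degree one) and the three sinks $x_1$, $x_2$, and $x_3$ (of in-degree one), and that carries positive lengths and inheritance probabilities.

For (i), the vertex $c$ has one parent and two children, and exactly two sinks lie below it in each switching. For any vertex $z$, some switching puts all descendants of $z$ below $z$. Taking $z=c$ shows that exactly two sinks, say $x_1$ and $x_2$, are descendants of $c$. Taking $z$ to be a proper descendant of $c$ shows that $z$ is not an ancestor of both. Now the path from $c$ to $x_1$ is determined by the choices at those descendants of $c$ that are ancestors of $x_1$, and similarly for $x_2$. The path to $x_3$ is determined by the choices at non-descendants of $c$. These three sets are disjoint, proving (i).

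For (ii), fix $g\neq 0$ and abbreviate $q_{x_ix_j}(g)$ to $q_{ij}$. In the Jukes--Cantor case, let $q_{123}$ be the value of $q$ when the three sinks have distinct non-zero labels, and let (E) be the condition $q_{123}^2=q_{12}q_{13}q_{23}$. In all other cases, let (E) be the condition that the three distances between sinks do not depend on the switching. The hypothesis of (ii) implies (E), using (\ref{jensen}) in the latter cases. We show, by induction on the number of reticulations, that (E) implies the existence of a centre and that, in the Jukes--Cantor case, $q_{123}^2\le q_{12}q_{13}q_{23}$ always.

Suppose that $H$ has no reticulation, or that some lowest reticulation has at least two sinks below it. Then $H$ has a centre and, in the Jukes--Cantor case, equality holds by (i). So assume that a lowest reticulation $r$ has only $x_3$ below it. For $i\in\{1, 2\}$, obtain $H_i$ by keeping only the $i$-th arc into $r$ and discarding everything that is no longer an ancestor of a sink. Then $H$ is a mixture of $H_1$ and $H_2$, with probabilities $\gamma_1$ and $\gamma_2$ say. The ancestors of $x_1$ and $x_2$ form the same digraph in all three. In the Jukes--Cantor case, induction and the Cauchy--Schwarz inequality give
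$$q_{123}=\sum_i\gamma_iq^{(i)}_{123}\le \sqrt{q_{12}}\sum_i\gamma_i\sqrt{q^{(i)}_{13}q^{(i)}_{23}}\le \sqrt{q_{12}q_{13}q_{23}}.$$
If $H$ satisfies (E), then so do $H_1$ and $H_2$, and the ratio $q^{(i)}_{13}/q^{(i)}_{23}$ is the same for both. In the other cases these two conclusions are immediate. By induction $H_i$ has a centre $c_i$ and, by (i),
\begin{align}
\frac{q^{(i)}_{13}}{q^{(i)}_{23}}=\frac{\EE\exp(-\lambda_gd(x_1, c_i))}{\EE\exp(-\lambda_gd(x_2, c_i))}.
\label{ratio}
\end{align}
Both $c_1$ and $c_2$ lie on the path from $x_1$ to $x_2$ in every switching. By (i), each of them is always on the ascending part of this path, or always at its top, or always on its descending part. As $H$ is acyclic, it follows that if $c_1\neq c_2$, then they occur in the same order in every switching. But then the two ratios (\ref{ratio}) differ. Hence $c_1=c_2$, and this vertex is a centre of $H$.
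\end{proof}

\section{Edges Can Be Told Apart}
\label{edgesec}

By Lemma~\ref{profile}, the distribution supplies the function $\sum_s\mu^g_x(s)\langle s\lab g\rangle$. To recover the profile from it, we need to know the linear relations amongst the functions $\langle s\lab g\rangle$. We show that, in a separated network, there are only the obvious ones, whatever the parameters. In this section the lengths of arcs, though not of edges, may be arbitrary real numbers.

Let $\cM$ be a rooted network and let $g\neq 0$. A {\em $g$-charge} on an edge is a pair $(s, m)$, where $s$ is a point of the edge and $m: G\rightarrow {\mathbb R}$. Its {\em value} is $\langle s\lab g; m\rangle$. In view of (\ref{slide}), we identify $(s, m)$ with $(p, mD^g_t)$, so the reference point may be chosen freely and the $g$-charges on an edge form a copy of ${\mathbb R}^G$. The {\em point mass} at $s$ is $(s, 1)$. A {\em $g$-charge on $\cM$} consists of a $g$-charge on each edge, and its value is the sum of their values.

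A {\em transfer} at a vertex $p$ puts a multiple of the point mass at $p$ on one edge incident with $p$, and its negative on another. A charge is {\em neutral} if it is a sum of transfers. Neutral charges have value zero. The point masses at the two ends of an edge are linearly independent, and two edges share at most one end. Hence:
\begin{itemize}
\item[(N)] if a neutral charge vanishes outside two edges, then on each of them it is a multiple of the point mass at one of its ends.
\end{itemize}

\begin{proposition}
Let $\cM$ be a rooted separated network and let $g\neq 0$. Then every $g$-charge on $\cM$ with value zero is neutral.
\label{neutral}
\end{proposition}

\begin{proof}
We use induction on the number of leaves, treating the three choices of $g$ together. If there are two leaves, then $\cM$ is a single edge, and the values taken by $\langle s\lab g; m\rangle$ are positive multiples of the four numbers $m(\varphi)$. So assume that there are at least three leaves.

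The last component of $\cM$ has no donors. Therefore it contains a leaf $y$, other than the root $o$, such that one of the following holds.
\begin{enumerate}[(a)]
\item The neighbour of $y$ is a branch vertex $u$. Put $W=\{u\}$ and $\alpha^u_f=1$ for $f\neq 0$.
\item The neighbour of $y$ is a reticulation $r$ with parents $u$ and $v$. Put $W=\{u, v\}$ and $\alpha^w_f=\omega_f((w, r))$ for $w\in W$ and $f\neq 0$.
\end{enumerate}
Let $\cM_0$ be the restriction of $\cM$ to the leaves other than $y$. It is separated. The elements of $W$ are interior points of edges of $\cM_0$ and, since $\cM$ is separated, these edges are distinct. From here on, brackets are evaluated in $\cM_0$. Let $Z_0$ be the function $q$ of $\cM_0$, and let $Z_f=\sum_{w}\alpha^w_f\langle w\lab f\rangle$ for $f\neq 0$.

Take a $g$-charge on $\cM$ with value zero. For $w\in W$, write its parts on the edges of $\cM_0$ immediately below and above $w$ as $(w, m_w)$ and $(w, m^+_w)$. Write its part on the edge at $y$ as $(p, \rho)$, where $p$ is the neighbour of $y$.

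First consider labellings with $\eta(y)=0$. On these, the value is that of the charge on $\cM_0$ which has
$$(w,\; m_w+m^+_w+\rho(0)\alpha^w_g)$$
on the edge through each $w\in W$, and is unchanged elsewhere. By induction, this charge is neutral. The transfers that cancel it can also be made in $\cM$. So we may assume that our charge vanishes on the edges not yet mentioned, and that
\begin{align}
m^+_w=-m_w-\rho(0)\alpha^w_g \qquad (w\in W).
\label{upper}
\end{align}

Next consider labellings with $\eta(y)=f\neq 0$, and divide by the weight of the edge at $y$. That edge contributes $\rho(f)Z_{f+g}$. In the switchings that join $y$ to $w$, the two edges at $w$ contribute the factor $m_w(\varphi)+m^+_w(\varphi+f)$, where $\varphi$ is the sum of the labels below $w$ in $\cM_0$. In the other switchings they contribute $m_w(\varphi)+m^+_w(\varphi)$. Put
$$\Delta_fm_w(\varphi)=m_w(\varphi)-m_w(\varphi+f).$$
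Using (\ref{upper}), we obtain
\begin{align}
\sum_{w\in W}\alpha^w_f\langle w\lab f+g;\, \Delta_fm_w\rangle+\rho(f)Z_{f+g}=\rho(0)\sum_{w, w'\in W}\alpha^w_g\alpha^{w'}_f\langle w\lab g,\, w'\lab f\rangle.
\label{key}
\end{align}

\begin{sublemma}
We may assume that $\rho(0)=0$.
\label{zero}
\end{sublemma}

\begin{proof}
In case (a), this is achieved by a transfer at $u$, which preserves (\ref{upper}). So consider case (b), and suppose that $\rho(0)\neq 0$.

We first name the parents of $r$ so that there is a leaf $c$, below $v$ and in the same component as $v$, of which $u$ is not an ancestor. If they lie in different components, let $v$ be in the earlier one. If they lie in the same component, name them so that $u$ is not an ancestor of $v$. Should $u$ be below $v$, there is a branch vertex between them, and we take $c$ on its other branch.

Let $C_j$ be the component containing $v$. Let $S$ consist of $o$, $c$, and the leaves of $C_0, \ldots, C_{j-1}$. Then $S$ is admissible, $u\notin A(S)$, and $\cM_1=\cM_0|S$ is separated. The edge $e_c$ of $\cM_1$ incident with $c$ contains $v$ and is a whole component of $\cM_1$.

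Take $f=g$ in (\ref{key}), and let $\eta$ vanish outside $S$. The labels below $u$ sum to zero, and those below $v$ sum to $\varphi=\eta(c)$. Also $\langle w\lab g, w\lab g\rangle=Z_0$. So (\ref{key}) becomes
\begin{align}
\langle u\lab g,\, v\lab g\rangle(\eta)=\theta(\varphi)Z_0(\eta),
\label{cross}
\end{align}
where $\theta$ is a constant plus a multiple of $\Delta_gm_v$. In particular, $\Lambda_g[\theta]=0$.

Now expand the left-hand side by Lemma~\ref{profile}, using the profile $\mu=\mu^g_u$ on $\cM_1$. As $v$ is not a vertex of $\cM_0$, it is not in the support of $\mu$. If $s\in e_c$ is at distance $t_s>0$ from $v$, then $\langle s\lab g, v\lab g\rangle(\eta)=D^g_{t_s}(\varphi)Z_0(\eta)$. Let $\eta'$ be obtained from $\eta$ by adding $g$ to the label of $c$, and let $t$ be the distance from $v$ to $c$. For $s\notin e_c$,
$$\langle s\lab g,\, v\lab g\rangle(\eta)=\frac{\langle s\lab g\rangle(\eta')}{D^g_t(\varphi)}, \quad \mbox{and similarly} \quad Z_0(\eta)=\frac{\langle v\lab g\rangle(\eta')}{D^g_t(\varphi)}.$$
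Hence (\ref{cross}) says that
\begin{align}
\sum_{s\notin e_c}\mu(s)\langle s\lab g\rangle(\eta')=\Big(\theta(\varphi)-\sum_{s\in e_c}\mu(s)D^g_{t_s}(\varphi)\Big)\langle v\lab g\rangle(\eta')
\label{split}
\end{align}
for every labelling $\eta'$ of $S$ with sum $g$.

The right-hand side of (\ref{split}) is the value of a $g$-charge on $e_c$, and the left-hand side is the value of a $g$-charge on the other components of $\cM_1$. By induction, the difference of these charges is neutral. Transfers act within components, so each of them is neutral, and both sides of (\ref{split}) vanish. As $\mu\ge 0$, it follows that $\mu$ is supported on $e_c$ and that $\theta=\sum_s\mu(s)D^g_{t_s}$. But then $\Lambda_g[\theta]>0$ by (\ref{positive}), a contradiction.
\end{proof}

We return to (\ref{key}), whose right-hand side is now zero. Let $f\in\{g', g''\}$, and put $h=f+g$ and
$$n_w=\alpha^w_f\,\Delta_fm_w+\rho(f)\alpha^w_h.$$
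Then $\sum_w\langle w\lab h; n_w\rangle=0$. By induction, applied to $h$-charges on $\cM_0$, and by (N), each $n_w$ is a multiple of $D^h_t$ for some $t\neq 0$. Now $n_w(\varphi)+n_w(\varphi+f)$ is the constant $2\rho(f)\alpha^w_h$. On the other hand, by (\ref{triangle}),
$$D^h_t(0)+D^h_t(f)-D^h_t(h)-D^h_t(g)=2\sinh\big(t(\lambda_f-\lambda_g)\big)-2\sinh(t\lambda_h)\neq 0.$$
So $n_w=0$, and therefore $\rho(f)=0$ and $\Delta_fm_w=0$. As this holds for both $f=g'$ and $f=g''$, each $m_w$ is constant. Taking $f=g$ in (\ref{key}) now gives $\rho(g)=0$. Thus $\rho=0$ and, by (\ref{upper}), what remains of our charge is a transfer at each $w\in W$.
\end{proof}

The next corollary is where positivity replaces genericity. Its proof uses the classical device from moment problems of constructing a non-negative function with prescribed zeros~\cite{kar66}.

\begin{corollary}
Let $\cM$ be a rooted separated network and let $g\neq 0$. Let $\mu$ and $\mu'$ be non-negative functions, each supported on finitely many interior points of edges, such that
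$$\sum_s\mu(s)\langle s\lab g\rangle=\sum_s\mu'(s)\langle s\lab g\rangle.$$
If no edge contains two points of the support of $\mu$, then $\mu=\mu'$.
\label{unique}
\end{corollary}

\begin{proof}
Let $P$ be a subset of the support of $\mu$. We define a linear form on the $g$-charges on each edge. If the edge contains $p\in P$, take $(p, m)\mapsto \Lambda_g[m]$. Otherwise, fix any point $p$ of the edge and take $(p, m)\mapsto m(0)$. By (\ref{positive}), these forms vanish on the point masses at $P$ and are positive on all other point masses, including those at the ends of edges. Since the edges form a forest, we can scale the forms by positive constants so that they agree at every shared vertex. Their sum then vanishes on neutral charges.

Let $\psi(s)$ be the value of this sum on the point mass at $s$. By Proposition~\ref{neutral},
$$\sum_s\mu(s)\psi(s)=\sum_s\mu'(s)\psi(s).$$
Taking $P$ to be the whole support of $\mu$ shows that $\mu'$ vanishes outside it. Omitting one point $s$ from $P$ then shows that $\mu(s)=\mu'(s)$.
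\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proofsec}

We rebuild the network one component at a time, beginning with the root component. In this section, components are compared as metric trees, with their donors suppressed.

\begin{lemma}
Let $\cN$ be a separated network on $X$, and let $\cN'$ be a network on $X$ with the same rates and the same distribution. Then their root components have the same leaves and are the same metric tree.
\label{root}
\end{lemma}

\begin{proof}
Let $R$ and $R'$ be the leaf sets of the root components of $\cN$ and $\cN'$. Fix $g\neq 0$, and suppose that there is a leaf $x\in R'-R$.

In $\cN$, take the earliest non-root component that contains $x$ or an ancestor of $x$. The parents $u$ and $v$ of its reticulation lie in the root component, so there is a branch vertex $b$ between them. Choose $x_1, x_2, x_3\in R$, one in each direction from $b$, so that $u$ and $v$ lie on the three-leaf tree $\cM$ that they span. Root $\cN$ at one of these leaves. The support of the profile $\mu$ of $x$ on $\cM$ contains $u$ and $v$, and so it meets the interiors of at least two edges of $\cM$.

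Root $\cN'$ at $x$. By Lemma~\ref{centre}(ii), the leaves $x_1$, $x_2$, and $x_3$ have a centre in $\cN'$. We may assume that $x_1$ and $x_2$ are its descendants. For $\varphi\in G$, let $\eta_{\varphi}$ label $x$ and $x_3$ with $g$, label $x_1$ and $x_2$ with $\varphi$, and vanish elsewhere. Put
$$\theta(\varphi)=q(\eta_{\varphi})/q_{x_1x_2}(\varphi).$$
In a random switching of $\cN'$, the path from $x_1$ to $x_2$ and the path from $x$ to $x_3$ are disjoint. They are also independent, since the first depends only on choices at descendants of the centre and the second does not depend on these. Therefore $\theta$ is constant, and $\Lambda_g[\theta]=0$.

Now compute $\theta$ in $\cN$ by Lemma~\ref{profile}. A point $s$ on the edge of $\cM$ at $x_3$ contributes a constant function. A point $s$ on one of the other two edges, at distance $t>0$ from $b$, contributes $\mu(s)\exp(-\lambda_gd(b, x_3))D^g_t$. There is at least one point of the second kind, so $\Lambda_g[\theta]>0$ by (\ref{positive}). This contradiction shows that $R'\subseteq R$.

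Root both networks at a leaf of $R'$. Both $\cN|R'$ and $\cN'|R'$ are trees, and the numbers $q_{xy}(g)$ show that they have the same distances between leaves. So they are the same metric tree. Suppose that $x\in R-R'$. In $\cN$, the profile of $x$ on this tree is supported on one point. In $\cN'$, its support contains both parents of the reticulation in the earliest non-root component that contains $x$ or an ancestor of $x$. This contradicts Lemma~\ref{profile} and Corollary~\ref{unique}. Hence $R=R'$.
\end{proof}

The edge at a reticulation need not have the same length in the two networks, and we allow for this as follows. To {\em stretch} a reticulation $r$ by $t\ge 0$ is to insert a segment of length $t$ at the top of the edge at $r$, and to subtract $t$ from the lengths of both arcs into $r$. This changes neither $q$ nor any effective weight. It may make the length of an arc negative, which Section~\ref{edgesec} permits.

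\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{rates}, we may assume that the rates are equal. By Lemma~\ref{root}, we may root both networks at the same leaf $o$. Call a set $S$ {\em matched} if it is closed in both networks and, after stretching only reticulations in $A(S)$, there is an isomorphism from $\cN|S$ to $\cN'|S$ that preserves the lengths of edges and the weights $\omega_f$, $f\neq 0$, of arcs. By Lemma~\ref{root}, the leaf set of the root component is matched. If $X$ is matched, then the theorem follows. So it suffices to show that a matched set $S\neq X$ can be enlarged.

Carry out the stretchings for $S$. As in the first remark after Theorem~\ref{counter}, the functions $\langle s\lab f\rangle$ depend only on the data preserved by the isomorphism. So we may regard $\cN|S$ and $\cN'|S$ as a single separated network $\cM$. Let $C$ be the earliest component of $\cN$ outside $A(S)$, and let $r$ be its reticulation. The parents $u$ and $v$ of $r$ are interior points of edges of $\cM$. Since $\cN$ is separated, these edges are distinct.

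Let $Y$ be the set of leaves outside $S$ whose profile on $\cM$ in $\cN$ is supported within $\{u, v\}$. By Lemma~\ref{profile} and Corollary~\ref{unique}, the same set is obtained if profiles are taken in $\cN'$, and each leaf in $Y$ has the same profiles in both networks. A leaf is in $Y$ if and only if every directed path to it from $o$ in $\cN$ passes through $r$. In particular, $Y$ contains the leaves of $C$.

Choose $x\in Y$, and let $C'$ be the earliest component of $\cN'$ outside $A(S)$ that contains $x$ or an ancestor of $x$. Both parents of its reticulation $r'$ lie in the support of the profile of $x$, so they are the points $u$ and $v$. A donor has only one outgoing arc. Hence a leaf is in $Y$ if and only if every directed path to it from $o$ in $\cN'$ passes through $r'$. In particular, $Y$ contains the leaves of $C'$.

We next compare the arcs into $r$ and $r'$. For $w\in\{u, v\}$ and $f\neq 0$, let $\alpha^w_f$ and $\tilde{\alpha}^w_f$ be the weights $\omega_f$ of $(w, r)$ and $(w, r')$. For $x\in Y$, let $L(x)$ be the random distance from $r$ to $x$ in $\cN$, and let $L'(x)$ be that from $r'$ to $x$ in $\cN'$. Equality of the profiles says that
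$$\frac{\alpha^w_f}{\tilde{\alpha}^w_f}=\frac{\EE\exp(-\lambda_fL'(x))}{\EE\exp(-\lambda_fL(x))} \qquad (x\in Y).$$
We claim that this ratio equals $\exp(-\lambda_ft)$ for a real number $t$ that depends on neither $f$ nor $w$. In the Jukes--Cantor case this is clear. Otherwise, take leaves $x$ of $C$ and $x'$ of $C'$, so that $L(x)$ and $L'(x')$ are constants. Equating the ratios for $x$ and $x'$, and taking $L'(x)$ and $L(x')$ to be independent, gives
$$\EE\exp\big(-\lambda_f(L'(x)+L(x'))\big)=\exp\big(-\lambda_f(L(x)+L'(x'))\big)$$
for two distinct positive values of $\lambda_f$. By the case of equality in (\ref{jensen}), the sum $L'(x)+L(x')$ is constant. Hence so is $L'(x)$, and the claim follows. After stretching $r$ or $r'$ by $|t|$, we may therefore assume that $\alpha^w_f=\tilde{\alpha}^w_f$ for all $w$ and all $f\neq 0$.

It remains to compare $C$ with $C'$. If a component of $\cN$ other than $C$ has a leaf in $Y$, then all of its leaves are in $Y$, and so are those of the components containing the parents of its reticulation. Let $\cN_Y$ consist of the components with leaves in $Y$ and the arcs between them, with $r$ regarded as a new leaf $*$, and with donors that have lost their arcs suppressed. This is a separated network on $Y\cup\{*\}$ with root component $C$, and all of its lengths are positive. Define $\cN'_Y$ in the same way. Its root component is $C'$.

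Let $\eta$ be a labelling of $Y\cup\{*\}$ with sum zero, and put $f=\eta(*)$. Extend $\eta|_Y$ to a labelling $\hat{\eta}$ of $X$ by giving $o$ the label $f$, and the remaining leaves the label zero. Then
$$q_{\cN}(\hat{\eta})=Z(f)\,q_{\cN_Y}(\eta),$$
where $Z(0)=1$ and, for $f\neq 0$, the positive number $Z(f)$ is the value of $\sum_w\alpha^w_f\langle w\lab f\rangle$ in $\cM$ on the labelling with $f$ at $o$ and zero elsewhere. The same equation holds for $\cN'$ and $\cN'_Y$, with the same $Z$. So $\cN_Y$ and $\cN'_Y$ have the same distribution. By Lemma~\ref{root}, $C$ and $C'$ have the same leaves and are the same metric tree, with $r$ corresponding to $r'$.

Thus $C$ and $C'$ are attached to the same two points of $\cM$ by arcs with the same weights $\omega_f$, $f\neq 0$. Adding their leaves to $S$ gives a larger matched set, as required.
\end{proof}

\section{Conclusion}
\label{last}

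Theorem~\ref{main} takes full identifiability from level one to networks of every level. In particular, it covers normal networks with an outgroup under a molecular clock, or under any other constraint on the parameters. Theorem~\ref{counter} shows that generic and full identifiability already part ways at level two, even without triangles or stacks.

Our result has two limitations. The network $\cN$ may not contain triangles, whereas~\cite{bri26} allows them at level one and leaves only their reticulations unplaced. Also, for the Kimura models we assume that the same rates apply throughout the network. This is no restriction for the Jukes--Cantor model, but we do not know whether Theorem~\ref{main} holds when the Kimura rates vary from edge to edge. Nor do we know whether it holds for the general time-reversible model, since the proof of Proposition~\ref{neutral} relies on the group structure.

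Finally, the two networks in Theorem~\ref{counter} have no leaf common to their root components, and so they disagree about which taxa could serve as an outgroup. Are all triangle-free strongly tree-child networks fully identifiable once an outgroup is known?

\end{document}
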